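\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Ds}{\langle\nabla\rangle^s}

\title[A short proof of GWP for septic NLS on $\R$]{A short proof of low-regularity global well-posedness for the defocusing septic nonlinear Schr\"odinger equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
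Lee and Yu proved that the defocusing septic nonlinear Schr\"odinger equation is globally well-posed in $H^s(\R)$ for $s>39/89$, with polynomial bounds in time. We give a short proof, which covers $s>3/8$ and gives growth slower than every power of time. It rests on one bilinear estimate, derived from the local conservation of mass, and on a recursion in frequency for one space-time integral. No Morawetz estimate is needed. Adding one at the end gives uniform bounds and scattering in the same range.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=F(u):=|u|^6u,\\
u(0)=u_0\in H^s(\R).
\end{cases}
\end{equation}
Its scaling symmetry $u\mapsto\lambda^{-1/3}u(t/\lambda^2,x/\lambda)$ preserves the $\dot H^{1/6}$ norm of the data, and it is locally well-posed for $s\ge1/6$ \cite{CW90,Caz03}. Smooth solutions conserve the mass and the energy,
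\[
M(u)=\int_\R|u|^2\,dx,\qquad E(u)=\int_\R\frac12|\partial_xu|^2+\frac18|u|^8\,dx,
\]
so $H^1$ solutions are global. Rougher solutions may have infinite energy. The usual substitutes for its conservation are Bourgain's Fourier truncation \cite{Bou98} and the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT02}. With the latter, Colliander, Holmer, Visan and Zhang \cite{CHVZ08} obtained global well-posedness and scattering for \eqref{NLS} when $s>8/13$. Lee and Yu were the first to pass below $s=1/2$.

\begin{proposition}[\cite{LY24}]\label{LY}
For $39/89<s<1$, the problem \eqref{NLS} is globally well-posed in $H^s(\R)$, and for each $0<\delta<89s-39$,
\[
\sup_{t\in[0,T]}\norm{u(t)}_{H^s}\le C(s,\norm{u_0}_{H^s},\delta)\,(1+T)^{\frac{6s(1-s)}{89s-39-\delta}}.
\]
\end{proposition}

We give a short proof of a stronger statement, using no result from \cite{LY24}.

\begin{theorem}[Main Theorem]\label{main}
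For $3/8<s<1$, the problem \eqref{NLS} is globally well-posed in $H^s(\R)$, and for all $\e>0$ and $T>0$,
\begin{equation}\label{mainbound}
\sup_{|t|\le T}\norm{u(t)}_{H^s}\le C(s,\norm{u_0}_{H^s},\e)\,(1+T)^{\e}.
\end{equation}
\end{theorem}

\begin{remark}
Since $3/8<39/89$, the choice $\e=6s(1-s)/(89s-39-\delta)$ gives Proposition \ref{LY}.
\end{remark}

\begin{remark}
In Section \ref{sec:scatter}, which is not needed for Theorem \ref{main}, we remove the factor $(1+T)^\e$ and prove scattering for $s>3/8$. A remark in \cite{LY24} indicates scattering for $s>6/11$.
\end{remark}

The argument of \cite{LY24} combines Strichartz bounds for $Iu$ on a partition of the time interval, an almost Morawetz estimate, two multilinear estimates proved case by case, and two nested bootstraps. We work instead with the energies $E(u_{\le K})$ of the frequency truncations of $u$, and with the single quantity
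\begin{equation}\label{Q}
Q(K):=\sup_{y\in\R}\int_0^T\!\!\int_\R|u(t,x+y)|^6\,|u_{>K}(t,x)|^2\,dx\,dt.
\end{equation}
The aim is to propagate the bound $E(u_{\le K})\lesssim K^{2-2s}$ for large $K$. There are two steps.
\begin{enumerate}
\item Every term in the derivative of $E(u_{\le K})$ has two high-frequency factors. Its increment over all of $[0,T]$ is therefore $O(K^2Q(K/32))$.
\item A wave of frequency $K$ crosses the mass of $u$ at speed about $K$, which gains a factor $K^{-1}$ and accounts for two of the six powers of $u$ in \eqref{Q}. The other four cost $\norm{u_{\le K}}_{L^\infty}^4\lesssim K^{8(1-s)/5}$. This leads to
\[
Q(64K)\lesssim K^{-\gamma}\big(K^{-2s}+Q(K)\big),\qquad \gamma:=\frac{8s-3}{5}.
\]
When $s>3/8$, finitely many iterations defeat any polynomial dependence on $T$.
\end{enumerate}

Several ideas here come from earlier work. Induction on frequency over long time intervals goes back to Dodson \cite{Dod12}; see \cite[Section 2]{Dod26} for a recent use on the line. The closest works to ours are those of Su and Zhao \cite{SZ26} on the cubic equation in $\R^3$ and of Wang \cite{Wan26a,Wan26b} in $\R^2$, which treat all subcritical regularities for those equations. Su and Zhao iterate a recurrence for bilinear norms until a crude initial bound is suppressed, as we do. Wang uses the truncated energy, the presence of two high-frequency factors in its derivative, and a norm close to $Q^{1/2}$. Bilinear bounds that are uniform under translations are also central in the work of Ifrim and Tataru \cite{IT23}. Our bilinear estimate is an instance of the div-curl lemma in \cite{WZ23,TZ24}, and is related to the identities of Ozawa and Tsutsumi \cite{OT98} and of Planchon and Vega \cite{PV09}.

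The main simplification is in the second step. The papers \cite{SZ26,Wan26a,Wan26b} pair the high-frequency wave with a density of a \emph{truncation} of $u$, and must estimate the errors in its conservation law. We pair the wave with $|u|^2$, which is exactly conserved, and subtract the high frequencies of $u$ afterwards.

Section \ref{sec:prelim} contains notation and the bilinear estimate, and Section \ref{sec:lwp} recalls the local theory, the only result on \eqref{NLS} that we quote. The two steps above are carried out in Sections \ref{sec:energy} and \ref{sec:rec}, and are combined in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Space-time norms are taken over $[0,T]\times\R$ unless another interval is shown. Implicit constants never depend on $T$ or on the dyadic numbers $K,L,N$. We call $f$ \emph{smooth} if $f\in C^1([0,T];H^n(\R))$ for all $n$. In Sections \ref{sec:prelim}, \ref{sec:energy} and \ref{sec:rec}, $u$ is a smooth solution of \eqref{NLS}, so that $Q(K)<\infty$. We put $\cL=i\partial_t+\Delta$ and $\tau_yf(x)=f(x+y)$. The spatial Fourier transform is unitary, and the \emph{spectrum} of $f$ is the support of $\widehat f$.

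Fix an even $\varphi\in C_c^\infty([-2,2])$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Let $P_{\le K}$ be the multiplier with symbol $\varphi(\xi/K)$, and write
\[
f_{\le K}=P_{\le K}f,\qquad f_{>K}=f-f_{\le K},\qquad f_K=f_{\le K}-f_{\le K/2}=f_K^++f_K^-,
\]
where $f_K^\pm$ has spectrum in $\pm[K/2,2K]$. We use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\norm f_{L^\infty}^5\lesssim\norm f_{L^8}^4\norm{\partial_xf}_{L^2}\lesssim E(f),\qquad
\norm f_{L^8}^8\lesssim\norm f_{L^2}^4\norm{\partial_x|f|^2}_{L^2}^2.
\end{equation}
They follow by writing $|f|^5$ and $|f|^3$ as the integrals of their derivatives and applying Cauchy--Schwarz.

\begin{definition}
An \emph{averaging operator} is a map $Af=\int\tau_zf\,d\mu(z)$, where $\mu$ is a complex measure of total variation $O(1)$. Its symbol is $a(\xi)=\int e^{iz\xi}\,d\mu(z)$. We call $Af$ an \emph{average} of $f$.
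\end{definition}

Translations are averaging operators, and so are the multipliers with symbol $\psi(\xi/K)$ for a fixed $\psi\in C_c^\infty$. The class is closed under sums and compositions. Thus $f_{\le K}$, $f_{>K}$, $f_K^\pm$ and $K^{-2}\Delta f_{\le K}$ are averages of $f$.

\begin{lemma}\label{holder}
If $f_1,f_2$ are averages of $u_{>K}$ and $f_3,\dots,f_8$ are averages of $u$, then
\[
\norm{f_1f_2\cdots f_8}_{L^1_{t,x}}\lesssim Q(K).
\]
This remains true if some factors are conjugated, and if an averaging operator is applied to a subproduct.
\end{lemma}

\begin{proof}
By Minkowski's inequality, we may assume that each $f_j$ is a translate of $u_{>K}$ or of $u$, respectively. Now use $|f_1\cdots f_8|\le\sum_{i\le2<j}|f_i|^2|f_j|^6$.
\end{proof}

\subsection{Bilinear Estimate}
For smooth $f$, set
\[
m(f)=\norm f_{L^\infty_tL^2_x}^2,\qquad q(f)=\sup_{y\in\R}\norm{(\tau_yf)\,\cL f}_{L^1_{t,x}}.
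\]

\begin{lemma}\label{bilinear}
Let $f,g$ be smooth, and let $a$ be the symbol of an averaging operator. Then
\[
\left|\int_0^T\!\!\int_\R\xi\,a(\xi)\,\big|\widehat{\bar fg}(t,\xi)\big|^2\,d\xi\,dt\right|\lesssim m(f)m(g)+m(f)q(g)+q(f)m(g).
\]
If $a=1$ and $\cL f=F(f)$, the last term may be dropped.
\end{lemma}

\begin{proof}
It suffices to treat $a(\xi)=e^{iz\xi}$, uniformly in $z$. Define
\[
\rho_f=\bar f\,\tau_zf,\qquad j_f=i\big(\bar f_x\,\tau_zf-\bar f\,\tau_zf_x\big),\qquad r_f=i\big(\overline{\cL f}\,\tau_zf-\bar f\,\tau_z\cL f\big).
\]
Since $f_t=if_{xx}-i\cL f$, we have $\partial_t\rho_f+\partial_xj_f=r_f$, and likewise for $g$. With $w=\bar fg$, the product rule gives $\overline{\rho_f}\,j_g-\overline{j_f}\,\rho_g=j_w$, and Plancherel gives $\int j_w\,dx=2\int\xi e^{iz\xi}|\widehat w|^2\,d\xi$. Hence
\begin{equation}\label{identity}
\frac{d}{dt}\iint_{y<x}\overline{\rho_f(y)}\rho_g(x)\,dy\,dx
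=2\int_\R\xi e^{iz\xi}|\widehat w|^2\,d\xi+\iint_{y<x}\Big(\overline{r_f(y)}\rho_g(x)+\overline{\rho_f(y)}r_g(x)\Big)\,dy\,dx.
\end{equation}
Integrate in time, using $\norm{\rho_f}_{L^\infty_tL^1_x}\le m(f)$, $\norm{r_f}_{L^1_{t,x}}\le2q(f)$ and the same bounds for $g$. If $z=0$ and $\cL f=F(f)$, then $r_f=0$.
\end{proof}

\section{Local Well-Posedness}\label{sec:lwp}

For an interval $J$, let $X(J)$ be the space of $u\in C(J;H^s)$ for which
\[
\norm u_{X(J)}=\norm{u}_{L^\infty_tH^s_x(J\times\R)}+\norm{\Ds u}_{L^6_{t,x}(J\times\R)}<\infty.
\]

\begin{lemma}[See \cite{CW90,Caz03}]\label{lwp}
Let $3/8<s<1$ and $R>0$. There is $T_0=T_0(s,R)>0$ such that for $\norm{u_0}_{H^s}\le R$, the problem \eqref{NLS} has a unique solution in $X([0,T_0])$, which is a Lipschitz function of $u_0$. If $u_0\in\bigcap_nH^n$, the solution is global and smooth, and conserves mass and energy.
\end{lemma}

We recall the estimate behind the first assertion. Sobolev embedding gives $\norm u_{L^{12}_{t,x}}\lesssim\norm{\Ds u}_{L^{12}_tL^3_x}\lesssim\norm u_{X(J)}$. Thus, on $J\times\R$, the fractional Leibniz rule and H\"older's inequality yield
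\begin{equation}\label{leibniz}
\norm{\Ds F(u)}_{L^{6/5}_{t,x}}\lesssim\norm u_{L^9_{t,x}}^6\norm{\Ds u}_{L^6_{t,x}}\lesssim\norm u_{L^8_{t,x}}^4\norm u_{X(J)}^3\lesssim|J|^{1/2}\norm u_{X(J)}^7.
\end{equation}
Differences are estimated in the same way, and Strichartz estimates give a contraction.

\section{Energy Increment}\label{sec:energy}

\begin{proposition}\label{increment}
Let $v=u_{\le K}$. For every $t\in[0,T]$,
\[
|E(v(t))-E(v(0))|\lesssim\big(K^2+\norm v_{L^\infty_{t,x}}^6\big)\,Q(K/32).
\]
\end{proposition}

\begin{proof}
Write $P=P_{\le K}$, $G=-\Delta v+F(v)$ and $e=PF(u)-F(v)$. Then $iv_t=G+e$, so
\[
\frac d{dt}E(v)=\operatorname{Re}\int\overline G\,v_t\,dx=\operatorname{Im}\int\overline G\,e\,dx.
\]
Split $u=b+h$ with $b=u_{\le K/32}$, so that $v=b+Ph$. Expand $G=\sum_{i=0}^7G_i$ and $e=\sum_{j=0}^7e_j$, where the subscript is the degree in $(h,\bar h)$.

The spectrum of $b$ lies in $|\xi|\le K/16$. Hence $P$ fixes both $F(b)$ and $G_0=-\Delta b+F(b)$, and in particular $e_0=0$. Next, $e_1=P(F'(b)h)-F'(b)Ph$, where $F'(b)h=4|b|^6h+3|b|^4b^2\bar h$. Moving $P$ onto $G_0$, we find
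\[
\int\overline{G_0}\,e_1\,dx=\int\overline{G_0}\,F'(b)(h-Ph)\,dx=0,
\]
because $h-Ph$ has spectrum in $|\xi|\ge K$ and the product of the other factors has spectrum in $|\xi|\le13K/16$.

Only the terms $\int\overline{G_i}\,e_j\,dx$ with $j\ge1$ and $i+j\ge2$ remain. Both $b=P_{\le K/32}v$ and $Ph=v-b$ are $O(\norm v_{L^\infty_{t,x}})$. So $|G_i|$ is bounded by a sum of $O(1)$ terms $(K^2+\norm v_{L^\infty_{t,x}}^6)|f|$, where $f$ is an average of $u$, and is an average of $h$ if $i\ge1$. Of the eight factors in each term of $fe_j$, at least two are then averages of $h=u_{>K/32}$. Lemma \ref{holder} finishes the proof.
\end{proof}

\section{High-Frequency Estimates}\label{sec:rec}

From now on $3/8<s<1$ and $\gamma=(8s-3)/5\in(0,1)$. We write
\[
\cE(L)=\sup_{t\in[0,T]}E(u_{\le L}(t)).
\]

\begin{proposition}\label{recursion}
Let $K\ge1$. Suppose that $M(u)\le B$ and that $\cE(L)\le BL^{2-2s}$ for all $L\ge K$. Then, with constants depending only on $s$ and $B$,
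\begin{align}
Q(64K)&\lesssim K^{-\gamma}\big(K^{-2s}+Q(K)\big),\label{rec}\\
\norm u_{L^8_{t,x}}^8&\lesssim TK^{2-2s}.\label{crude}
\end{align}
\end{proposition}

\begin{proof}
For $L\ge K$, the hypothesis and \eqref{GN} give
\begin{equation}\label{fixed}
\norm{u_{\le L}}_{L^\infty_{t,x}}^4\lesssim L^{8(1-s)/5}=L^{1-\gamma},\qquad m(u_L)+m(u_L^\pm)\lesssim L^{-2}\cE(2L)\lesssim L^{-2s}.
\end{equation}
By Bernstein's inequality, $\norm{u(t)}_{L^8}\lesssim\cE(K)^{1/8}+\sum_{L>K}L^{3/8-s}\lesssim K^{(1-s)/4}$, which proves \eqref{crude}.

Put $\Lambda=K^{-2s}+Q(K)$. If the symbol of an averaging operator $A$ vanishes for $|\xi|\le16K$, then
\[
Au=Au_{>K},\qquad\cL Au=A\big(F(u)-F(u_{\le K})\big).
\]
Every term of $F(u_{\le K}+u_{>K})-F(u_{\le K})$ contains $u_{>K}$ or its conjugate. Lemma \ref{holder} therefore gives
\begin{equation}\label{forcing}
q(Au)\lesssim Q(K)\le\Lambda.
\end{equation}

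\textbf{Step 1: High--high interactions.} Let $L\ge32K$. Apply Lemma \ref{bilinear} with $f=g=u_L$ and $a(\xi)=(\xi/L)\varphi(\xi/(4L))$. By \eqref{fixed} and \eqref{forcing},
\[
L^{-1}\norm{\partial_x|u_L|^2}_{L^2_{t,x}}^2\lesssim L^{-2s}\Lambda.
\]
Since $6s-1\ge\gamma$, the second inequality in \eqref{GN} yields
\begin{equation}\label{hh}
\norm{u_L}_{L^8_{t,x}}^8\lesssim L^{1-6s}\Lambda\le L^{-\gamma}\Lambda.
\end{equation}

\textbf{Step 2: Low--high interactions.} Let $L\ge128K$ and $y\in\R$, and set
\[
U=\tau_yu,\qquad v=U_{\le L/8},\qquad h=U_{>L/8},\qquad g=u_L^+.
\]
Fix a nonnegative $\chi\in C_c^\infty((0,\infty))$ equal to $1$ on $[1/4,9/4]$, and let $\chi_L(\xi)=\chi(\xi/L)$. The spectrum of $\bar vg=\bar Ug-\bar hg$ lies in $[L/4,9L/4]$. Thus $\widehat{\bar Ug}=\widehat{\bar hg}$ wherever $\chi_L\ne1$, and at each time
\begin{align*}
\frac L8\norm{\bar vg}_{L^2}^2
&\le\frac12\int\xi\chi_L\big|\widehat{\bar vg}\big|^2\,d\xi
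\le\int\xi\chi_L\Big(\big|\widehat{\bar Ug}\big|^2+\big|\widehat{\bar hg}\big|^2\Big)\,d\xi\\
&=\int\xi\,\big|\widehat{\bar Ug}\big|^2\,d\xi+\int\xi\,(2\chi_L-1)\big|\widehat{\bar hg}\big|^2\,d\xi.
\end{align*}
Integrate in time and apply Lemma \ref{bilinear} to the last two terms. In the first we have $a=1$ and $\cL U=F(U)$, so $q(U)$ does not appear. The masses $m(U),m(h),m(g)$ are $O(1)$, and $m(g),q(g),q(h)$ are $O(\Lambda)$ by \eqref{fixed} and \eqref{forcing}. Both terms are therefore $O(\Lambda)$. The reflection $x\mapsto-x$ handles $u_L^-$, and we obtain
\begin{equation}\label{lh}
\norm{v\,u_L}_{L^2_{t,x}}^2\lesssim L^{-1}\Lambda.
\end{equation}

\textbf{Step 3: Summation.} Summing \eqref{hh} over frequencies at least $L/4$ gives $\norm h_{L^8_{t,x}}^8\lesssim L^{-\gamma}\Lambda$. Together with \eqref{fixed}, \eqref{hh} and \eqref{lh}, this shows that
\[
\norm{|U|^3u_L}_{L^2_{t,x}}^2\lesssim\norm v_{L^\infty_{t,x}}^4\norm{v\,u_L}_{L^2_{t,x}}^2+\norm h_{L^8_{t,x}}^6\norm{u_L}_{L^8_{t,x}}^2\lesssim L^{-\gamma}\Lambda.
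\]
Take square roots, sum over $L\ge128K$, and take the supremum over $y$. This proves \eqref{rec}.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{Global Well-Posedness}
Fix $\e,R>0$ and an integer $k$ with $(k-1)\gamma\ge2+1/\e$. Constants may now depend on $s,R,\e,k$. Let $u$ be a smooth solution with $\norm{u_0}_{H^s}\le R$. Since $s<1$ and $H^s\subset L^8$, there is $C_0=C_0(s,R)>0$ such that
\begin{equation}\label{data}
\sum_{K\ge1}K^{2s-2}E(P_{\le K}u_0)\le C_0.
\end{equation}
Call a dyadic number $N$ \emph{good} if $\cE(L)\le2C_0L^{2-2s}$ for all $L>N$. All sufficiently large $N$ are good, because $\cE(L)\lesssim E(u_0)<\infty$.

\begin{lemma}\label{improve}
There is a constant $C_1$ such that, if $N\ge\max(64^{k+1},T^\e)$ is good, then
\begin{equation}\label{improved}
E(u_{\le K}(t))\le E(P_{\le K}u_0)+C_1K^{2-2s-\gamma}\qquad\text{for all }K\ge N,\ t\in[0,T].
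\end{equation}
\end{lemma}

\begin{proof}
Let $K\ge N$ and $K_0=64^{-k}K/32\ge1$. If $K_0\le L\le N$, then $L\sim N$ and $u_{\le L}=P_{\le L}u_{\le2N}$, so $\cE(L)\lesssim\cE(2N)\lesssim L^{2-2s}$. Hence $\cE(L)\lesssim L^{2-2s}$ for all $L\ge K_0$. We apply \eqref{rec} at the $k$ frequencies $K_0,64K_0,\dots,64^{k-1}K_0$, all comparable to $K$. Since $Q(K_0)\lesssim\norm u_{L^8_{t,x}}^8$, the result is
\begin{equation}\label{iterated}
Q(K/32)\lesssim K^{-2s-\gamma}+K^{-k\gamma}\norm u_{L^8_{t,x}}^8.
\end{equation}
By \eqref{crude}, the bound $T\le K^{1/\e}$ and the choice of $k$, the last term is also $O(K^{-2s-\gamma})$. Finally, $\norm{u_{\le K}}_{L^\infty_{t,x}}^6\lesssim K^2$ by \eqref{fixed}, so Proposition \ref{increment} gives \eqref{improved}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N_0$ be the least dyadic number that is at least $\max(64^{k+1},T^\e,(C_1/C_0)^{1/\gamma})$, and let $N$ be the least good number with $N\ge N_0$. By \eqref{data} and \eqref{improved}, $\cE(N)\le2C_0N^{2-2s}$. Thus $N/2$ is good too, and minimality forces $N=N_0\lesssim(1+T)^\e$. For $t\in[0,T]$, Plancherel, conservation of mass, \eqref{data} and \eqref{improved} now give
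\[
\norm{u(t)}_{H^s}^2\lesssim N^{2s}M(u)+\sum_{K\ge N}K^{2s-2}E(u_{\le K}(t))\lesssim N^{2s}+C_0+C_1\sum_{K\ge N}K^{-\gamma}\lesssim(1+T)^{2\e}.
\]

For general $u_0\in H^s$, this bound holds uniformly for the smooth solutions with data $P_{\le2^n}u_0$. By finitely many applications of Lemma \ref{lwp}, they converge in $X([0,T])$ to a solution with data $u_0$, which obeys the same bound. Uniqueness and continuous dependence on $[0,T]$ follow from the same lemma. Negative times are covered by the symmetry $u(t)\mapsto\bar u(-t)$.
\end{proof}

\subsection{Uniform Bounds and Scattering}\label{sec:scatter}
The proof of Theorem \ref{main} is complete. Its dependence on $T$ came only from \eqref{crude}, which can be replaced by a crude form of the Morawetz estimate of Planchon and Vega \cite{PV09}.

\begin{lemma}\label{morawetz}
If $u$ is a smooth solution and $K\ge1$, then $\norm u_{L^8_{t,x}}^8\lesssim_{M(u)}K^2(1+Q(K))$.
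\end{lemma}

\begin{proof}
Put $S=\norm u_{L^8_{t,x}}^8<\infty$, $P=P_{\le16K}$ and $v=Pu$. Then $\cL v=F(v)+e$, where
\[
e=P\big(F(u)-F(u_{\le K})\big)-\big(F(v)-F(u_{\le K})\big).
\]
Each term of $e$ contains an average of $u_{>K}$. By Cauchy--Schwarz and Lemma \ref{holder},
\[
\sup_y\norm{(\tau_yv)\,e}_{L^1_{t,x}}\lesssim\Gamma:=(Q(K)S)^{1/2}.
\]
Take $f=g=v$ in \eqref{identity} and differentiate in $z$ at $z=0$. Here
\[
r_v=i\big(|v|^6-\tau_z|v|^6\big)\rho_v+\tilde r,\qquad\tilde r=i(\bar e\,\tau_zv-\bar v\,\tau_ze).
\]
The first part of $r_v$ vanishes at $z=0$, where its $z$-derivative is $-\frac{3i}4\partial_x|v|^8$. So the differentiated right side of \eqref{identity} is
\[
2i\int\big(\partial_x|v|^2\big)^2\,dx+\frac{3i}2\int|v|^{10}\,dx+(\text{terms containing }\tilde r).
\]
Since $v$ and $e$ have spectrum in $|\xi|\lesssim K$, the functions $K^{-1}v_x$ and $K^{-1}e_x$ are averages of $v$ and $e$. After integration in time, the left side is therefore $O(K)$, and the terms containing $\tilde r$ are $O(K\Gamma)$. By \eqref{GN}, $\norm v_{L^8_{t,x}}^8\lesssim K(1+\Gamma)$. Also $\norm{u-v}_{L^8_{t,x}}^8\lesssim Q(K)$ by Lemma \ref{holder}. Thus $S\lesssim K+K(Q(K)S)^{1/2}+Q(K)$, and the claim follows.
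\end{proof}

\begin{theorem}
The solutions in Theorem \ref{main} satisfy $\norm u_{L^\infty_tH^s_x(\R\times\R)}+\norm u_{L^8_{t,x}(\R\times\R)}\le C(s,\norm{u_0}_{H^s})$. Moreover, $e^{-it\Delta}u(t)$ converges in $H^s$ as $t\to\pm\infty$.
\end{theorem}

\begin{proof}
Let $u$ be smooth, and take $(k-1)\gamma\ge4$. The proof of \eqref{iterated} did not use $N\ge T^\e$. Inserting Lemma \ref{morawetz} there gives
\[
Q(K/32)\lesssim K^{-2s-\gamma}+K^{-2-\gamma}\big(1+Q(K/32)\big).
\]
If $N\ge N_1(s,R)$, we can absorb the last term and get $Q(K/32)\lesssim K^{-2s-\gamma}$. So Lemma \ref{improve} holds with $N_1$ in place of $T^\e$, and $N_0$ becomes independent of $T$. The $H^s$ bound follows as before, and Lemma \ref{morawetz} with $K=N_0/32$ gives the $L^8_{t,x}$ bound. Both pass to general data by approximation.

On $J=[t_0,t]$, Strichartz estimates and \eqref{leibniz} give $\norm u_{X(J)}\lesssim1+\norm u_{L^8_{t,x}(J\times\R)}^4\norm u_{X(J)}^3$. For large $t_0$, a continuity argument shows that $u\in X([t_0,\infty))$. Then $\Ds F(u)\in L^{6/5}_{t,x}([t_0,\infty)\times\R)$ by \eqref{leibniz}, so the Duhamel integral converges in $H^s$ as $t\to\infty$. The limit $t\to-\infty$ follows by time reversal.
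\end{proof}

\subsection*{AI Declarations}
This paper was written by Claude, an AI system made by Anthropic.

\end{document}
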